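# Tracking Quantum Error Correction with the Optimal Number of Ancillas

Claude

*Autonomous unpublished manuscript*

## Abstract

Repeated error correction with Gottesman–Kitaev–Preskill (GKP) qubits consumes fresh GKP ancillas. The tracking error correction of Fukui, Tomita, and Okamoto lowers the consumption toward two ancillas per mode per cycle. We determine how far it can be lowered for a large memory under Gaussian displacement noise of variance $\sigma^2$ per cycle. We propose block tracking, which for any integer $k$ stores any $R<\log_2[1/(ek\sigma^2)]$ qubits per mode with arbitrarily close to $2/k$ ancillas per mode per cycle. The required squeezing is finite and independent of the memory size. We then prove lower bounds for every protocol built from Gaussian unitaries, homodyne measurements, displacement feedforward, and ancillas in arbitrary states. For $R>2.87$, at least $2e\sigma^2 2^R$ ancillas per mode per cycle are needed, so block tracking is exactly optimal at its operating points in this range. The minimum over all rates, per logical qubit and cycle, lies between $9.49\sigma^2$ and $10.25\sigma^2$ at low noise. Choosing the circuit adaptively can gain at most a factor $e^2$ in this limit.

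## I. Introduction

Quantum computers promise efficient solutions to problems such as factoring [1], provided that quantum information can be protected for a long time. Continuous-variable systems are attractive for this purpose because Gaussian operations are readily available. Gaussian resources alone, however, cannot correct Gaussian noise [2]. The GKP qubit [3] supplies the missing non-Gaussian resource. It is hard to prepare, and every round of quantum error correction (QEC) uses up fresh copies. The number of these ancillas is therefore a central cost.

Fukui, Tomita, and Okamoto [4] reduced this cost by tracking QEC, in which single-qubit level QEC replaces all but the last logical-qubit level QEC. For $T$ cycles of Knill's $C_4/C_6$ code [5] at level $l$, which has $N=4\times3^{l-1}$ modes, the count falls from $16T\times12^{l-1}$ to

$$
8(T-1)\times3^{l-1}+16\times12^{l-1}>2NT. \tag{1}
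$$

They evaluated the performance numerically for $T=2$ with ideal ancillas. Later, Schmidt and van Loock [6] and Conrad, Eisert, and Arzani [7] showed that $2N$ measurements give the full syndrome of a concatenated GKP code. Sohn and Oh [8] used analog outcomes to skip outer-code measurements, and Haug, Bharti, and Aolita [9] optimized the interval between syndrome measurements. Lattice codes are known to reach the coherent information of the Gaussian channel with ideal recovery [10, 11]. Low-density parity-check (LDPC) codes give constant overhead at sufficiently low noise [12].

These results leave open whether staggered measurements, changing codes, or better ancilla states could reduce the count much further. The known lower bounds on overhead [13, 14] constrain the size of the memory and do not charge for the ancillas used in recovery.

In this work, we find the minimum count. With ideal ancillas, the count of our protocol would follow by combining Refs. [6, 7, 10, 11] and waiting between rounds. We show that it can be reached fault-tolerantly at constant squeezing. Our main contribution is the converse, which to our knowledge is the first lower bound on this count that matches a protocol.

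Section II fixes the model and recalls the results that we use. Section III presents the protocol, Sec. IV proves the lower bounds, and Sec. V concludes. The appendices complete the proofs.

## II. Preliminaries

### A. The GKP qubit

We take $[\hat q,\hat p]=i$, so the vacuum variance is $1/2$. The square GKP code of dimension $d$ has logical shifts of length $\alpha=\sqrt{2\pi/d}$ and stabilizer shifts of length $d\alpha$ in each quadrature. The GKP qubit is the case $d=2$, and $d=1$ is allowed. As usual, a GKP ancilla of variance $\delta^2$ is an ideal GKP qubit state displaced by independent Gaussian variables of variance $\delta^2$.

The Gaussian channel $\mathcal N_\Sigma$ applies a random displacement of mean zero and covariance $\Sigma$. We write $\mathcal N_v$ for the single-mode channel with $\Sigma=vI$.

### B. The single-qubit level quantum error correction

One GKP ancilla measures a linear combination $\hat\ell$ of quadratures modulo any $\beta>0$. We squeeze the ancilla until its position peaks have spacing $\beta$, apply $\exp(-i\hat\ell\hat p_{\rm a})$, and measure $\hat q_{\rm a}$. If the data are in an eigenstate of $\exp(2\pi i\hat\ell/\beta)$, an ideal ancilla reveals the eigenvalue without disturbing them.

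A displacement of the ancilla enters linearly. Its position part is added to the outcome, and its momentum part displaces the data in the direction generated by $\hat\ell$. The single-qubit level QEC measures $\hat q$ and $\hat p$ modulo $\alpha$ in this way and uses two ancillas.

### C. Repeated quantum error correction and its cost

A protocol encodes $K$ qubits into $N$ memory modes and keeps them for $T$ cycles. In cycle $t$, the memory suffers an independent Gaussian displacement $x_t\in\mathbb R^{2N}$ of covariance $\sigma^2I$. The controller may then append fresh ancilla modes in an arbitrary joint state, apply Gaussian unitaries, and perform homodyne measurements. Discarding a mode counts as measuring it, and $N$ modes remain at the end of each cycle.

Let $m$ be the total number of ancilla modes, which equals the number of measured modes. The initial encoder and the final decoder are arbitrary, and the decoder receives all outcomes. Let $F$ be the entanglement fidelity.

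The *schedule* is the sequence of ancilla states, symplectic matrices, and measured modes. It is *fixed* if it does not depend on the outcomes. Feedforward displacements may always be arbitrary functions of earlier outcomes, so the protocol of Ref. [4] has a fixed schedule. In an *adaptive* protocol, such as that of Ref. [8], the outcomes also select among countably many finite schedules.

Asymptotic statements refer to sequences with $K,T\to\infty$ and $F\to1$, for which

$$
K/N\to R>0,\qquad m/(NT)\to\rho . \tag{2}
$$

Thus $\rho$ is the consumption per mode and cycle, and $\rho/R$ is the consumption per logical qubit and cycle. Ideal GKP states are understood as limits of normalizable states. Our lower bounds are uniform in the states and hold in these limits.

### D. Capacity of the Gaussian channel

Let $\mathcal I(\Sigma)$ be the supremum, in nats, of the coherent information $I(A\rangle B)$ between a finite-dimensional reference $A$ and the output $B$ of $\mathcal N_\Sigma$. By convexity and continuity of the conditional entropy [15], pure inputs of finite energy suffice. We use two known results.

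**(C1)** Put $v_0=(\sqrt7-1)/12\approx0.137$. For $v\le v_0$ and every $N$, the maximal coherent information of $\mathcal N_v^{\otimes N}$ is $N\ln[1/(ev)]$. This is Corollary 2(c) of Pirandola [16]. Low-noise capacities were also obtained by Mele *et al.* [17].

**(C2)** The channel $\mathcal N_v$ has a degradable extension of quantum capacity

$$
q(v)=-\ln(ev)+2g\!\left(\frac{\sqrt{1+v^2}-1}{2}\right), \tag{3}
$$

where $g(x)=(1+x)\ln(1+x)-x\ln x$ [18]. Coherent information is additive over products of degradable channels [19].

## III. The block tracking quantum error correction

### A. Inner and outer codes

An inner block consists of $n$ square GKP modes. Of these, $n'$ have prime dimension $d$ and the rest have dimension one. The block is stored after a Gaussian unitary $U_S$ with symplectic matrix $S$. Its size will be a constant.

The outer code is an $[[M,\kappa,D]]_d$ CSS LDPC code with $M-\kappa$ checks. The memory has $M$ inner blocks, so $N=Mn$. It carries $n'$ copies of the outer code, and the $i$th copy acts on the $i$th qudit of every block.

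### B. Block tracking and the required number of qubits

Once every $k$ cycles, we perform the following round.

1. Apply $U_S^{-1}$ to every block.
2. Measure both quadratures of every mode $j$ modulo $\alpha_j$, as in the single-qubit level QEC.
3. In each block, find the displacement $\hat z$ that agrees with the outcomes and minimizes $|S\hat z|$. Displace the block by $-\hat z$.
4. Measure each outer check with one ancilla. Round and record the outcome, without applying a correction.
5. Apply $U_S$ to every block.

The final decoder performs one ideal round and decodes the tracked history of outer checks. Most of the noise is removed by the single-qubit level measurements, which are decoded jointly in step 3. The outer code only handles rare failures, so it needs few checks.

**Theorem 1.** *Fix an integer $k\ge1$, a rate $0<R<\log_2[1/(ek\sigma^2)]$, and $\gamma>0$. There are constants $\delta,c>0$ and arbitrarily large $N$ such that, for every multiple $T$ of $k$, block tracking with GKP ancillas of variance $\delta^2$ achieves*

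$$
K\ge RN,\qquad m\le\frac{2+\gamma}{k}NT,\qquad 1-F\le16NT\,e^{-c\sqrt N}. \tag{4}
$$

The proof is in Appendices A and B. The consumption per logical qubit and cycle can therefore approach

$$
\frac{2}{k\log_2[1/(ek\sigma^2)]}. \tag{5}
$$

This is finite for $k=1$ whenever $\sigma<1/\sqrt e\approx0.607$, and it does not grow with the target accuracy. As $\sigma\to0$, the best choice is $k\sigma^2\to e^{-2}$. Equation (5) then becomes asymptotic to $2e^2(\ln2)\sigma^2\approx10.243\,\sigma^2$.

## IV. Lower bounds on the number of qubits

### A. A sum rule for the noise

Consider a fixed schedule. A feedforward displacement changes the later outcomes and the final memory by amounts computable from the record. The decoder can thus reproduce its effect. We remove all such displacements and call what remains the *bare circuit*.

A Gaussian unitary maps displacements linearly to displacements. At a homodyne measurement, one component of the displacement of the measured mode shifts the outcome, and the other gives only a phase. Hence the noise changes the output of the noiseless bare circuit only by shifting the $m$ outcomes and displacing the $N$ final modes. The combined shift is

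$$
z=\sum_{t=1}^TL_tx_t\in\mathbb R^{m+2N}, \tag{6}
$$

where the matrices $L_t$ do not depend on the states. Propagating displacements in this way is familiar from the no-go theorem of Vuillot *et al.* [20].

The vector $z$ is Gaussian with covariance $C=\sigma^2\sum_tL_tL_t^{\mathsf T}$. We restrict $C$ to its range, which contains the range of every $L_t$, and define

$$
J_t=L_t^{\mathsf T}C^{-1}L_t . \tag{7}
$$

This is the Fisher information that $z$ carries about an extra displacement in cycle $t$.

**Lemma 1.**

(i) $\sigma^2\sum_t\operatorname{tr}J_t\le m+2N$.

(ii) *If $\Sigma>0$ and $\Sigma^{-1}\ge J_t$, then $z$ has the same distribution as $L_t\zeta+z'$, where $\zeta$ and $z'$ are independent centered Gaussians and $\zeta$ has covariance $\Sigma$.*

(iii) *If $\zeta$ is an independent standard Gaussian and $G\ge0$, then*

$$
\mathbb E\,G(z)\le\det(I+J_t)^{1/2}\,\mathbb E\,G(z+L_t\zeta). \tag{8}
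$$

*Proof.* The sum in (i) is $\operatorname{tr}(C^{-1}C)=\operatorname{rank}C\le m+2N$. This is the identity that the leverages of a linear regression add up to its rank.

For (ii), put $Y=C^{-1/2}L_t$, so that $J_t=Y^{\mathsf T}Y$. The hypothesis says $\|Y\Sigma^{1/2}\|\le1$. Hence $C-L_t\Sigma L_t^{\mathsf T}\ge0$, and we take this as the covariance of $z'$.

For (iii), the vectors $z$ and $z+L_t\zeta$ have covariances $C$ and $C'=C+L_tL_t^{\mathsf T}$ on the same space. Since $C'\ge C$, the ratio of their densities is everywhere at most $(\det C'/\det C)^{1/2}=\det(I+J_t)^{1/2}$. ∎

By (i), a protocol with few ancillas has a cycle in which $J_t$ is small. By (ii), noise from the other cycles can be gathered in that cycle.

### B. Fixed schedules

**Theorem 2.** *For any protocol with a fixed schedule, put*

$$
u=\frac{m+2N}{2\sigma^2NT},\qquad K_F=(2F-1)K-1 .
$$

*Then*

$$
K_F\ln2\le0.146\,Nu, \tag{9}
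$$

$$
K_F\le N\log_2\max\{u/e,\;1/v_0\}. \tag{10}
$$

*Proof.* By Lemma 1(i), some cycle $t$ has $\operatorname{tr}J_t\le2Nu$. Take $\Sigma=(J_t+\eta I)^{-1}$ with $\eta>0$. By Lemma 1(ii), the protocol implements the same channel as the following procedure:

1. Run the encoder and the noiseless bare circuit up to cycle $t$.
2. Send the memory through $\mathcal N_\Sigma$, and pass on the earlier outcomes classically.
3. Finish the noiseless bare circuit, apply the independent shift $z'$, and decode.

The later ancillas are fresh, so the last step is a local operation of the receiver. Let the input be maximally entangled with $A$. By data processing, the final coherent information is at most its value after step 2. That value is an average over the earlier outcomes of quantities bounded by $\mathcal I(\Sigma)$.

On the other hand, twirling the final state to an isotropic state cannot increase the coherent information. The latter is therefore at least

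$$
K-h_2(F)-(1-F)\log_2(4^K-1)\ge K_F
$$

bits, where $h_2$ is the binary entropy. Thus $K_F\ln2\le\mathcal I(\Sigma)$.

Let $\mu_1,\dots,\mu_{2N}$ be the eigenvalues of $\Sigma^{-1}$, and write $\ln_+x=\max\{\ln x,0\}$. Appendix C derives from (C1) and (C2) that

$$
\mathcal I(\Sigma)\le0.073\sum_i\mu_i, \tag{11}
$$

$$
\mathcal I(\Sigma)\le N\ln\frac1{ev_0}+\frac12\sum_i\ln_+(v_0\mu_i). \tag{12}
$$

Let $\eta\to0$, so that $\sum_i\mu_i\le2Nu$. Equation (11) gives Eq. (9).

For Eq. (10), put $x_*=\max\{v_0u,e\}$. Because $x_*\ge e$, the tangent to $\ln x$ at $x_*$ is nonnegative for $x\ge0$. Hence

$$
\ln_+x\le\ln x_*-1+x/x_* .
$$

The second term in Eq. (12) is then at most $N\ln x_*$, and Eq. (10) follows. ∎

In the limit (2), we have $u\to\rho/(2\sigma^2)$. Combining Theorems 1 and 2 gives the main result.

**Corollary.** *Every asymptotically reliable protocol with a fixed schedule satisfies*

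$$
\rho/R\ge9.49\,\sigma^2, \tag{13}
$$

$$
\rho\ge2e\sigma^2\,2^R\qquad\text{if }R>\log_2(1/v_0)\approx2.866 . \tag{14}
$$

*In particular, if $k\sigma^2\le v_0/e$, the largest rate achievable with $\rho=2/k$ is exactly*

$$
R=\log_2\frac1{ek\sigma^2}. \tag{15}
$$

At intermediate rates in the range of Eq. (14), we use the period $k=\lfloor1/(e\sigma^22^R)\rfloor$, provided $k\ge1$. Block tracking is then within a factor $1+1/k$ of the bound.

### C. Adaptive schedules

The proof above fails for adaptive protocols because the matrices $L_t$ depend on the noise. Lemma 1(iii), however, can be applied to each branch separately.

**Theorem 3.** *Any adaptive protocol that consumes $\bar m$ ancillas on average, on a maximally entangled input, satisfies*

$$
K+\log_2F\le N\log_2\!\left(1+\frac{\bar m/F+2N}{2\sigma^2NT}\right). \tag{16}
$$

*Proof.* Let $\theta$ label the possible schedules, with counts $m_\theta$ and matrices $L_t^\theta$, $J_t^\theta$. Let $F_\theta$ be the probability that $\theta$ is selected and that the output passes the test for the maximally entangled state. Then $F=\sum_\theta F_\theta$ and $\sum_\theta F_\theta m_\theta\le\bar m$.

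The outcomes of the bare circuit $\theta$ determine, one after another, the outcomes that would be seen with feedforward. They therefore determine whether the controller makes the choices $\theta$, and which decoder it applies. So $F_\theta$ is the probability of a fixed event on the output of that bare circuit. By Eq. (6),

$$
F_\theta=\mathbb E\,G_\theta\Big(\sum_sL_s^\theta x_s\Big)
$$

for some function $G_\theta\ge0$.

Now add a displacement of covariance $I$ in cycle $t$, keeping the controller unchanged. Call the resulting probabilities $F'_{\theta,t}$. The added channel $\mathcal N_1^{\otimes N}$ is heterodyne detection followed by preparation of coherent states. The modified protocol thus breaks entanglement, and $\sum_\theta F'_{\theta,t}\le2^{-K}$. Equation (8) gives

$$
\sum_\theta F_\theta\det(I+J_t^\theta)^{-1/2}\le2^{-K}.
$$

Write $\langle\cdot\rangle$ for the average with weights $F_\theta/F$. Jensen's inequality and the arithmetic–geometric mean inequality yield

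$$
K+\log_2F\le\tfrac12\big\langle\log_2\det(I+J_t^\theta)\big\rangle
\le N\log_2\!\left(1+\frac{\langle\operatorname{tr}J_t^\theta\rangle}{2N}\right).
$$

By Lemma 1(i), some $t$ has $\langle\operatorname{tr}J_t^\theta\rangle\le(\bar m/F+2N)/(\sigma^2T)$. This proves Eq. (16). ∎

Asymptotically, every adaptive protocol therefore obeys

$$
\rho\ge2\sigma^2(2^R-1)\ge2(\ln2)\sigma^2R . \tag{17}
$$

At low noise, this is within a factor $e^2$ of the best value of Eq. (5).

### D. Comparison with the tracking quantum error correction

Reference [4] takes $\sigma=0.362$ per cycle as a practical noise level. A $C_4/C_6$ block holds at most two logical qubits. By Eq. (1), tracking uses more than $4\times3^{l-1}$ ancillas per logical qubit and cycle, that is, more than 36 at level 3 and more than 324 at level 5. Measuring a minimal set of generators of the same code in each cycle [6, 7] costs exactly $4\times3^{l-1}$.

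At this noise level, block tracking with $k=1$ approaches 1.343 ancillas per logical qubit and cycle, with arbitrarily small error. Equation (13) shows that no fixed schedule can go below 1.24. These last two numbers refer to the limit of many logical qubits.

## V. Discussion and conclusion

We have determined the ancilla cost of protecting a large memory by Gaussian operations. For fixed schedules, the tradeoff with the storage rate is exactly Eq. (15) at high rates, and the minimum cost per logical qubit is known within 8% at low noise. GKP qubits of constant squeezing suffice. No other ancilla state, staggering of measurements, or predetermined change of code improves on Eq. (15). Adaptivity cannot change the scaling with $\sigma^2$.

The results have limits. The lower bounds count every consumed mode, including Gaussian ancillas, and do not cover non-Gaussian gates. Theorem 1 gives no numerical squeezing threshold, and its final decoder is not claimed to be efficient. The remaining 8% gap comes from the available bounds on the capacity at intermediate noise. Whether adaptivity gives any asymptotic gain remains open.

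## Appendix A: The inner code

Put $v=k\sigma^2$. Choose $R'$ with $R<R'<\log_2[1/(ev)]$, a prime $d>2^{R'}$, and $n'=\lfloor nR'/\log_2d\rfloor$. Mode $j$ has dimension $d_j\in\{1,d\}$ and spacing $\alpha_j=\sqrt{2\pi/d_j}$.

Let $\Lambda_0\subset\mathbb R^{2n}$ be the rectangular lattice with these spacings in both quadratures. Its cell volume is $\Delta=(2\pi)^nd^{-n'}\ge(2\pi)^n2^{-nR'}$. Let $\mathcal V$ be the open Voronoi cell of $S\Lambda_0$.

**Lemma 2.** *For every $\epsilon>0$ and all sufficiently large $n$, there is a symplectic $S$ with $\Pr[\xi\notin\mathcal V]<\epsilon$, where $\xi$ is Gaussian with covariance $vI$.*

*Proof.* We adapt the averaging argument of Buser and Sarnak [21], used for GKP codes in Ref. [10], to unequal dimensions. Take

$$
S(q,p)=\big(sq,\;s^{-1}(p+Xq)\big),\qquad X_{ij}=\frac{d}{2\pi}\alpha_i\alpha_jW_{ij}. \tag{A1}
$$

Here $W$ is symmetric, with independent entries uniform on $[0,1)$ on and above the diagonal. This $S$ is symplectic. The lattice point with integer coordinates $(a,b)$ has components

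$$
q_i=s\alpha_ia_i,\qquad p_i=s^{-1}\alpha_i\big(b_i+(W\tilde a)_i\big),
$$

where $\tilde a_j=da_j/d_j$ is an integer.

If $a\ne0$, then $W\tilde a$ is uniform modulo $\mathbb Z^n$. To see this, choose $j$ with $\tilde a_j\ne0$. The entries $W_{ij}$ with $i\ne j$ make the components $i\ne j$ independent and uniform, and $W_{jj}$ then does the same for component $j$.

Choose $v'>v$ with $ev'2^{R'}<1$, and put $r^2=2nv'$. Let $V(q)$ be the $n$-dimensional volume of the slice at position $q$ of the ball of radius $r$ in $\mathbb R^{2n}$. Fix $|\xi|\le r$.

For small $s$, nonzero lattice points with $a=0$ are longer than $2r$. The expected number of nonzero lattice points $\lambda$ with $|\xi+\lambda|\le r$ is therefore

$$
\frac1\Delta\sum_{a\ne0}\Big(\prod_is\alpha_i\Big)\,V\big(\xi_q+(s\alpha_ia_i)_i\big).
$$

As $s\to0$, this Riemann sum converges, uniformly in $\xi$, to

$$
\frac{(\pi r^2)^n}{n!\,\Delta}\le(ev'2^{R'})^n .
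$$

If $|\xi|\le r$ and $\xi\notin\mathcal V$, such a point $\lambda$ exists. Hence some $S$ satisfies

$$
\Pr[\xi\notin\mathcal V]\le\Pr[|\xi|^2>2nv']+2(ev'2^{R'})^n .
$$

Both terms vanish as $n\to\infty$. ∎

## Appendix B: Failure probability of the block tracking

**Outer code.** We may decrease $\gamma$ so that $(1-\gamma)R'>R$. We need CSS codes over $\mathbb F_d$ with arbitrarily large $M$, with $\kappa\ge(1-\gamma)M$ and $D=\Omega(\sqrt M)$, and with row and column weights at most a constant $w$.

Unique-neighbor expanders give classical LDPC codes of linear distance and rate arbitrarily close to one over any field [22]. Delete redundant rows, leaving a full-rank $a\times b$ check matrix. Its hypergraph product with itself has length $a^2+b^2$, dimension $(b-a)^2$, $2ab$ checks, and the distance of the classical code [23]. Taking $a/b$ small gives the required family.

A round uses $2N+n'(M-\kappa)\le(2+\gamma)N$ ancillas. The memory holds $K=\lfloor n'\kappa\log_2d\rfloor$ qubits, which is at least $RN$ for large $n$. It remains to bound $1-F$.

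**Reduction to discrete faults.** By Sec. II B, the state is always a displaced code state. Before step 2, write the displacement of a block as

$$
z=\lambda+S^{-1}\xi+\eta_1 .
$$

Here $\lambda\in\Lambda_0$ is the accumulated Pauli error, $\xi$ is the channel noise of the last $k$ cycles, and $\eta_1$ is the residual from the previous round. Step 2 returns $z+\eta_2$ modulo $\Lambda_0$, where $\eta_2$ is linear in the displacements of its ancillas. Step 3 therefore chooses

$$
\hat z=S^{-1}\xi+\eta_1+\eta_2-\lambda',\qquad\lambda'\in\Lambda_0 .
$$

We have $\lambda'=0$ unless

$$
\xi+S(\eta_1+\eta_2)\notin\mathcal V . \tag{B1}
$$

After the correction, the displacement is $\lambda+\lambda'-\eta_2$ plus the back-action of the ancillas. The new residual thus depends only on ancillas of the present round. In particular, analog errors do not accumulate.

In step 4, we measure each check modulo $d\alpha$, with $\alpha=\sqrt{2\pi/d}$. The outcome is $\alpha$ times the Pauli syndrome, plus a linear combination of boundedly many ancilla displacements from this round. Rounding is correct unless that combination has magnitude at least $\alpha/2$.

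Call a location (block, round) *bad* if Eq. (B1) holds. Call a location (check, round) *bad* if the combination reaches $\alpha/2$ in any of the $n'$ copies. Fix $n$ and $S$ as in Lemma 2. Since $\mathcal V$ is open, for small enough $\delta$ every location is bad with probability at most $2\epsilon$, uniformly in $M$ and $T$.

Group the independent noise variables by the location at which they enter. The event at a block involves only that block in the present and previous rounds, and its checks in the previous round. The event at a check involves only its blocks and the checks overlapping them in the present round.

The dependency graph therefore has degree at most some $\Delta_1$ that depends only on $w$. Any $j$ locations contain at least $j/(\Delta_1+1)$ mutually independent ones. They are all bad with probability at most

$$
\epsilon_1^{\,j},\qquad\epsilon_1=(2\epsilon)^{1/(\Delta_1+1)} . \tag{B2}
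$$

**Decoding the tracked history.** We use the cluster argument of Refs. [12, 24]. Consider one copy of the outer code and one error type, with check matrix $H$. Let $\tau=T/k+1$ count the rounds, including the final ideal one. Let $e_t$ be the new data errors and $f_t$ the syndrome errors, with $f_0=f_\tau=0$. Differences of successive syndromes give

$$
He_t+f_t-f_{t-1},\qquad t=1,\dots,\tau . \tag{B3}
$$

The decoder chooses a solution $(\hat e,\hat f)$ of minimum Hamming weight and undoes $\sum_t\hat e_t$.

Join two variables if they occur in a common equation of (B3). This graph has at most $2M\tau$ vertices, and its degree is at most some $\Delta_2$ depending only on $w$.

Each connected component of the support of $(e-\hat e,f-\hat f)$ solves the homogeneous equations by itself. Summing over $t$ shows that its net data error has zero syndrome. If the component has fewer than $D$ vertices, this error is a stabilizer.

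At least half of the vertices of each component are bad. Otherwise, replacing $(\hat e,\hat f)$ by $(e,f)$ on that component would give a lighter solution.

A vertex lies in at most $(e\Delta_2)^j$ connected sets of size $j$. Summing over the $n'$ copies and both error types, and using Eq. (B2), we obtain

$$
1-F\le4n'M\tau\sum_{j\ge D}\big(2e\Delta_2\sqrt{\epsilon_1}\big)^j . \tag{B4}
$$

We now fix the parameters in order. The outer family determines $\Delta_1$ and $\Delta_2$. Choose $\epsilon$ so that the ratio in Eq. (B4) is at most $1/2$. Then choose $n$ and $S$ by Lemma 2, and finally choose $\delta$. None of these depends on $M$ or $T$.

Since $\tau\le2T$, we get $1-F\le16NT\,2^{-D}$, with $D=\Omega(\sqrt{N/n})$. This proves Theorem 1. ∎

## Appendix C: Bounds for correlated Gaussian noise

**Proof of Eq. (12).** Let $\Sigma'$ have the eigenvectors of $\Sigma$ and the eigenvalues $\max\{1/\mu_i,v_0\}$. Since $\Sigma'\ge v_0I$, data processing and (C1) give $\mathcal I(\Sigma')\le N\ln[1/(ev_0)]$.

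Write the noise of $\mathcal N_{\Sigma'}$ as $Z=U+W$, with independent Gaussian parts of covariances $\Sigma$ and $\Sigma'-\Sigma$. A receiver who is told $W$ can undo it and obtain $\mathcal N_\Sigma$. The gain from this side information obeys the standard bound

$$
I(A\rangle BW)-I(A\rangle B)=I(A;W|B)\le I(AB;W)\le I(Z;W).
$$

The last step holds because the state of $AB$ depends on $W$ only through $Z$. Finally,

$$
I(Z;W)=\frac12\ln\frac{\det\Sigma'}{\det\Sigma}=\frac12\sum_i\ln_+(v_0\mu_i),
$$

which proves Eq. (12).

**Proof of Eq. (11).** By Williamson's theorem, $\mathcal N_\Sigma$ is unitarily equivalent to $\bigotimes_j\mathcal N_{\nu_j}$, where $\nu_j$ are the symplectic eigenvalues of $\Sigma$. In this decomposition,

$$
\operatorname{tr}\Sigma^{-1}=\sum_j\frac{|a_j|^2+|b_j|^2}{\nu_j}\ge2\sum_j\frac1{\nu_j}. \tag{C.1}
$$

Here $a_j,b_j$ are conjugate columns of a symplectic matrix, so $|a_j||b_j|\ge1$.

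For $\nu_j<1/2$, replace $\mathcal N_{\nu_j}$ by the extension in (C2). For $\nu_j\ge1/2$, the channel consists of amplification with gain 2, pure loss with transmissivity $1/2$, and further noise. The middle channel is degradable and has zero capacity. Data processing and additivity give

$$
\mathcal I(\Sigma)\le\sum_{\nu_j<1/2}q(\nu_j).
$$

By Eq. (C.1), it suffices to show that $vq(v)\le0.146$ for $0<v\le1/2$.

The argument of $g$ in Eq. (3) is at most $v^2/4$. The function $g$ is increasing and satisfies $g(x)\le x(1+x/2-\ln x)$. Hence

$$
vq(v)\le h(v):=-v(1+\ln v)+v^3(1.21-\ln v).
$$

Differentiation gives

$$
h'(v)=-2-\ln v+v^2(2.63-3\ln v),\qquad vh''(v)=-1+v^2(2.26-6\ln v).
$$

The last expression increases on $(0,1/2]$, so $h'$ first decreases and then increases. Since $h'(0^+)=+\infty$ and $h'(1/2)<0$, the function $h$ has a single maximum.

We have $0<h'(0.17)<0.002$ and $h'(0.171)<0$, and $h$ is concave between these points. With $h(0.17)<0.1459$, the maximum is below $0.146$. ∎
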